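\documentclass[11pt,reqno]{article}
\usepackage{amsmath,amssymb,amsthm,a4}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\p}{\partial}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Kcal}{\mathcal{K}}
\newcommand{\Scal}{\mathcal{S}}
\newcommand{\Mcal}{\mathcal{M}}
\newcommand{\Ncal}{\mathcal{N}}
\newcommand{\Ocal}{\mathcal{O}}
\newcommand{\Ucal}{\mathcal{U}}
\newcommand{\Xcal}{\mathcal{X}}
\newcommand{\Bcal}{\mathcal{B}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\Div}{\operatorname{div}}
\numberwithin{equation}{section}

\begin{document}

\title{Generic injectivity of the Neumann--Poincar\'e operator and algebraic independence of its eigenvalues}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that the Neumann--Poincar\'e operator on a generic closed hypersurface in $\R^d$, $d\ge2$, is injective. This answers a question of Ando, Kang, Miyanishi and Putinar. We also prove that its eigenvalues other than $\pm1/2$ are generically simple and, apart from the symmetry of the planar spectrum, algebraically independent. On a generic connected hypersurface, the normal derivative of a prescribed non-constant harmonic function is a cyclic vector in the space of densities of mean zero. These results hold in the sense of Baire category in every class $C^k$, $1\le k\le\infty$. In the smooth class they also hold in the sense of prevalence, and it is enough to deform an arbitrarily small strictly convex piece of the hypersurface.
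\end{abstract}

\section{Introduction}

Let $\Omega\subset\R^d$ ($d\ge2$) be a bounded open set lying on one side of its $C^1$ boundary $\Sigma=\p\Omega$. Let $n$ be the outward unit normal and $\Gamma$ the fundamental solution with $\Delta\Gamma=\delta$. The single layer potential and the Neumann--Poincar\'e (NP) operator are
\[
\Scal[\varphi](x)=\int_\Sigma\Gamma(x-y)\varphi(y)\,dS_y,\qquad
\Kcal^*[\varphi](x)=\mathrm{p.v.}\!\int_\Sigma\p_{n_x}\Gamma(x-y)\varphi(y)\,dS_y .
\]
Writing $+$ and $-$ for limits from the outside and the inside, we have
\begin{equation}\label{jump}
\p_n\Scal[\varphi]|_\pm=\big(\pm\tfrac12I+\Kcal^*\big)[\varphi].
\end{equation}
The operator $\Kcal^*$ is compact on $H^{-1/2}(\Sigma)$, as follows from \cite{FJR} by interpolation and duality, and its spectrum lies in $[-1/2,1/2]$. The multiplicity of $1/2$ is the number of components of $\Omega$, and that of $-1/2$ is the number of bounded components of $\R^d\setminus\overline\Omega$. All other eigenfunctions belong to the subspace $H_0^{-1/2}(\Sigma)$ of densities of mean zero. On this subspace $-\langle\varphi,\Scal[\psi]\rangle$ is an equivalent inner product for which $\Kcal^*$ is self-adjoint. If $d=2$, the spectrum in $(-1/2,1/2)$ is symmetric about $0$. See \cite{KPS} for this background.

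Ando, Kang, Miyanishi and Putinar \cite{AKMP} proved that the nonzero NP eigenvalues are generically simple on smooth boundaries in dimension $d\ge3$. Their proof combines Grieser's variational formula \cite{Grieser} (see also \cite{DLLM}) with Hopf's lemma. They ask whether injectivity is generic as well. The injectivity problem was studied earlier by Ebenfelt, Khavinson and Shapiro \cite{EKS}. Working with H\"older densities, they proved injectivity on non-circular ellipses and on the images of the disk under univalent rational maps of degree at least two. They also recorded Melnikov's observation that injectivity fails on lemniscates, where the kernel has infinite dimension. In $\R^3$ it fails on certain oblate spheroids (see, for example, \cite{GHS}). The difficulty is that $0$ is not an isolated point of the spectrum. Analytic perturbation theory does not apply to it, and elements of the kernel are not known to be smooth.

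In this paper we answer the question affirmatively in all dimensions, and we strengthen simplicity to algebraic independence. Fix a bounded open set $D\subset\R^d$ with smooth (that is, $C^\infty$) boundary. For $1\le k\le\infty$, let $\Mcal^k$ be the set of $C^k$ embeddings $G:\p D\to\R^d$ with the $C^k$ topology. It is an open subset of a complete metric space. Let $D_G$ be the bounded open set which has boundary $G(\p D)$ and lies on one side of it. Put
\[
J=(-1/2,1/2)\setminus\{0\}\quad\text{if }d\ge3,\qquad J=(0,1/2)\quad\text{if }d=2 .
\]

\begin{theorem}\label{thm:main}
Let $d\ge2$ and $1\le k\le\infty$. For all $G$ in a dense $G_\delta$ subset of $\Mcal^k$, the NP operator on $\p D_G$ has the following properties.
\begin{itemize}
\item[{\rm(i)}] It is injective on $H^{-1/2}(\p D_G)$.
\item[{\rm(ii)}] Every eigenvalue in $(-1/2,1/2)$ is simple.
\item[{\rm(iii)}] The eigenvalues in $J$ are algebraically independent over $\mathbb{Q}$.
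\end{itemize}
\end{theorem}

Part (ii) for nonzero eigenvalues, $d\ge3$ and $k=\infty$ is the theorem of \cite{AKMP}. Properties of the type (iii) were obtained for the Dirichlet Laplacian by Privat and Sigalotti \cite{PS}. For the NP operator, the closest result known to us is that of Ammari and Colbrook \cite{AC}: on certain $m$-parameter families of planar domains near the disk, the first $m$ positive eigenvalues are simple and serve as coordinates.

Our second result concerns cyclic vectors, that is, vectors $\varphi$ for which the span of $(\Kcal^*)^j[\varphi]$, $j\ge0$, is dense. In \cite{AKMP} the boundary is fixed, all its eigenvalues including $0$ are assumed simple, and almost every exterior dipole is shown to give a cyclic vector. By Theorem \ref{thm:main}, a generic connected boundary satisfies that assumption. One may also prescribe the incident field in advance, for instance a uniform field.

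\begin{theorem}\label{thm:cyclic}
Let $d\ge2$ and $1\le k\le\infty$. Suppose that $\p D$ is connected, and let $h$ be a non-constant harmonic function on $\R^d$. For all $G$ in a dense $G_\delta$ subset of $\Mcal^k$, the function $\p_nh$ is a cyclic vector for $\Kcal^*$ on $H_0^{-1/2}(\p D_G)$.
\end{theorem}

Both theorems follow from local statements. Let $\Omega$ have smooth boundary, and let $B$ be any open ball meeting $\p\Omega$. Let $\Xcal$ be the Fr\'echet space of smooth vector fields on $\R^d$ vanishing outside $B$, and put
\[
\Ocal=\{V\in\Xcal\mid \sup|DV|<1\},\quad \Phi_V=I+V,\quad \Omega_V=\Phi_V(\Omega),\quad\Sigma_V=\p\Omega_V .
\]
If $d=2$, set $\Ocal_+=\Ocal$. If $d\ge3$, let $\Ocal_+$ be the open set of $V\in\Ocal$ such that the second fundamental form of $\Sigma_V$ is definite at some point of $\Sigma_V\cap B$. If $\overline\Omega\subset B$, then $\Ocal_+=\Ocal$, as one sees by taking a point of $\Sigma_V$ farthest from the origin.

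We call a subset of $\Xcal$ \emph{thin} if it is covered by countably many locally closed sets $Z_j$ with the following property: for some $X_j\in\Xcal\setminus\{0\}$, every line parallel to $X_j$ meets $Z_j$ in at most countably many points. A thin set is meagre. It is also Haar null, so that its complement is prevalent \cite{Chr,HSY}. Since $\Xcal$ is separable, a set which is locally thin is thin.

\begin{theorem}\label{thm:kernel}
The set of $V\in\Ocal_+$ for which the NP operator on $\Sigma_V$ is not injective is thin.
\end{theorem}

\begin{theorem}\label{thm:nonzero}
Let $h$ be a non-constant harmonic function on $\R^d$. For all $V\in\Ocal$ outside a thin set, the NP operator on $\Sigma_V$ has the following properties: its eigenvalues in $(-1/2,1/2)\setminus\{0\}$ are simple, none of the corresponding eigenfunctions is orthogonal to $\p_nh$, and its eigenvalues in $J$ are algebraically independent over $\mathbb Q$.
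\end{theorem}

To prove Theorem \ref{thm:kernel}, we show that outside a thin set every element of the kernel has vanishing first variation. This turns $\Sigma_V$ into the free boundary of an elliptic problem, and forces it to be real analytic somewhere, which again happens only on a thin set. The way we deduce analyticity follows the approach to free boundaries of \cite{KNS} (see also \cite{KLM}). The proof of Theorem \ref{thm:nonzero} uses Henry's method of rapidly oscillating deformations \cite{Henry}, which we iterate to separate different eigenvalues.

Theorem \ref{thm:kernel} is proved in section \ref{sec:two}, Theorem \ref{thm:nonzero} in section \ref{sec:three}, and Theorems \ref{thm:main} and \ref{thm:cyclic} in section \ref{sec:four}. The final discussion states what remains open.

\section{Proof of Theorem \ref{thm:kernel}}\label{sec:two}

We use Poincar\'e's variational form of the problem (see \cite{KPS}). Let $E$ be the Hilbert space of real $u\in H^1_{\rm loc}(\R^d)$ with $\nabla u\in L^2$, modulo constants, with the inner product $(u,v)=\int\nabla u\cdot\nabla v$. The space $C_c^\infty(\R^d)$ is dense in $E$. Let $\sigma=-1$ in $\Omega$ and $\sigma=1$ outside, and define $T=T_\Omega$ on $E$ by
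\[
(Tu,v)=\frac12\int_{\R^d}\sigma\,\nabla u\cdot\nabla v .
\]
By Green's formula and \eqref{jump}, $\Scal$ is an isometry of $H_0^{-1/2}(\Sigma)$ into $E$, and $T\Scal=\Scal\Kcal^*$. The orthogonal complement of its range consists of the functions which are constant on $\Sigma$. Each of them is the sum of a function constant outside $\Omega$ and a function constant in $\Omega$, and on such functions $T$ equals $-1/2$ and $1/2$, respectively. Hence $\Scal$ identifies the eigenspaces of $\Kcal^*$ and $T$ for each $\lambda\in(-1/2,1/2)$, and the spectrum of $T$ in $(-1/2,1/2)\setminus\{0\}$ consists of isolated eigenvalues of finite multiplicity.

For $\lambda\in(-1/2,1/2)$, we call $w\in H^1_{\rm loc}(\R^d)$ a \emph{$\lambda$-solution} if
\begin{equation}\label{weak}
\int_{\R^d}(\sigma-2\lambda)\nabla w\cdot\nabla v=0\quad\text{for all }v\in C_c^\infty(\R^d).
\end{equation}
The eigenfunctions of $T$ for $\lambda$ are the non-constant $\lambda$-solutions in $E$. Equation \eqref{weak} says that $w$ is harmonic off $\Sigma$ and that
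\begin{equation}\label{trans}
w|_+=w|_-,\qquad \p_nw|_+=-c\,\p_nw|_-,\qquad c=c(\lambda)=\frac{1+2\lambda}{1-2\lambda}.
\end{equation}
Where $\lambda$-solutions $u,w$ are smooth up to $\Sigma$ from both sides, we write
\[
\alpha_w=\nabla_\Sigma w,\qquad\beta_w=\p_nw|_-,\qquad Q_\lambda(u,w)=\alpha_u\cdot\alpha_w-c(\lambda)\beta_u\beta_w ,
\]
where $\nabla_\Sigma$ is the tangential gradient.

Let $V$ be a Lipschitz field with $\|DV\|_\infty<1$. The map $u\mapsto u\circ\Phi_V$ is an automorphism of $E$. It carries the forms $(\cdot,\cdot)$ and $(T_{\Omega_V}\cdot,\cdot)$ to
\[
\fa_V(u,v)=\int A_V\nabla u\cdot\nabla v,\qquad\fb_V(u,v)=\frac12\int\sigma A_V\nabla u\cdot\nabla v,
\]
where $A_V=(\det D\Phi_V)(D\Phi_V)^{-1}(D\Phi_V)^{-T}$. So $T_{\Omega_V}$ is unitarily equivalent to the operator $T_V$ on $(E,\fa_V)$ defined by $\fa_V(T_Vu,v)=\fb_V(u,v)$. The two forms and $T_V$ are real analytic, in norm, as functions of $DV\in L^\infty$. The derivative of $A_{tX}$ at $t=0$ is
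\[
A'_X=(\Div X)I-DX-DX^T .
\]
For $V\in\Ocal$ we have $\Phi_{V+tX}=(I+tX\circ\Phi_V^{-1})\circ\Phi_V$. The map $X\mapsto X\circ\Phi_V^{-1}$ is an automorphism of $\Xcal$ which, together with its inverse, is bounded in the $C^1$ norm. Thus, when we differentiate at a given $V$, we may replace $\Omega$ by $\Omega_V$ and assume $V=0$.

In the rest of this section and in the next one, $\Sigma$ is smooth. We begin with two elementary facts. The second is the computation behind the formula of \cite{Grieser}.

\begin{lemma}\label{lem:uc}
Let $w$ be a $\lambda$-solution. If $w$ is constant on a non-empty open subset of $\R^d$, or if $w$ is smooth up to a non-empty open subset of $\Sigma$ on which $\alpha_w=0$ and $\beta_w=0$, then $w$ is constant.
\end{lemma}

\begin{proof}
In the second case, the extension of $w|_\Omega$ by a constant across a small piece of $\Sigma$ is harmonic. So in both cases $w$ is constant on a component of $\R^d\setminus\Sigma$. Near a boundary point of this component, $\nabla w$ vanishes on one side of $\Sigma$, and \eqref{weak} says that $w$ is harmonic across $\Sigma$. Hence $w$ is constant on the adjacent components too. Every component is reached in finitely many steps.
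\end{proof}

\begin{lemma}\label{lem:boundary}
Let $X\in\Xcal$, and let $u,w$ be $\lambda$-solutions which are smooth up to $\Sigma$ from both sides near the support of $X$. Then
\begin{equation}\label{boundary}
\int(\sigma-2\lambda)A_X'\nabla u\cdot\nabla w=-2\int_\Sigma(X\cdot n)\,Q_\lambda(u,w)\,dS .
\end{equation}
\end{lemma}

\begin{proof}
Off $\Sigma$ we have $A_X'\nabla u\cdot\nabla w=\Div Y$, where
\[
Y=(\nabla u\cdot\nabla w)X-(X\cdot\nabla u)\nabla w-(X\cdot\nabla w)\nabla u .
\]
Put $a=X\cdot n$ and $b=X\cdot(\beta_w\alpha_u+\beta_u\alpha_w)$. By \eqref{trans},
\[
Y\cdot n|_-=a(\alpha_u\cdot\alpha_w-\beta_u\beta_w)-b,\qquad
Y\cdot n|_+=a(\alpha_u\cdot\alpha_w-c^2\beta_u\beta_w)+cb .
\]
The left side of \eqref{boundary} is the integral over $\Sigma$ of $-(1+2\lambda)Y\cdot n|_--(1-2\lambda)Y\cdot n|_+$, and this function equals $-2aQ_\lambda(u,w)$.
\end{proof}

We say that $u\in\ker T_\Omega$ is \emph{stationary} if
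\begin{equation}\label{stat}
\int\sigma A_X'\nabla u\cdot\nabla u=0\quad\text{for all }X\in\Xcal .
\end{equation}
No regularity of $u$ is needed for this definition. The next lemma takes the place of perturbation theory at the eigenvalue $0$.

\begin{lemma}\label{lem:stat}
The set of $V\in\Ocal$ for which $\ker T_{\Omega_V}$ has a non-stationary element is thin.
\end{lemma}

\begin{proof}
Let $\mathcal P$ be the set of pairs $(V_0,u_0)\in\Ocal\times E$ such that $T_{V_0}u_0=0$ and $(\p_X\fb)_{V_0}(u_0,u_0)\ne0$ for some $X\in\Xcal$. The set in question is the projection of $\mathcal P$ to $\Ocal$. Fix such a pair and such an $X$. There are a convex open neighborhood $\Ncal\subset\Ocal$ of $V_0$ and a closed ball $\Bcal\subset E$ centered at $u_0$ such that
\[
(\p_X\fb)_V(u,v)\ne0\quad\text{for all }V\in\Ncal\text{ and }u,v\in\Bcal .
\]
Let $Z=\{V\in\Ncal\mid\ker T_V\cap\Bcal\ne\emptyset\}$. It is closed in $\Ncal$, because $\Bcal$ is weakly compact and $\fb_V$ is norm continuous in $V$.

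Suppose that $V$ and $V+tX$ both belong to $Z$, and take $u\in\ker T_V\cap\Bcal$ and $v\in\ker T_{V+tX}\cap\Bcal$. The forms are symmetric, so the mean value theorem gives
\[
0=\fb_{V+tX}(u,v)-\fb_V(u,v)=t\,(\p_X\fb)_{V+sX}(u,v)
\]
for some $s$ between $0$ and $t$. Hence $t=0$, and $Z$ meets every line parallel to $X$ at most once. Since $\Xcal\times E$ is a separable metric space, countably many of the sets $\Ncal\times\operatorname{int}\Bcal$ cover $\mathcal P$. The corresponding sets $Z$ cover its projection.
\end{proof}

To make use of \eqref{stat}, we need regularity on some part of the boundary.

\begin{lemma}\label{lem:reg}
Let $u\in\ker T_\Omega$ be nonzero and stationary. If $d\ge3$, assume that the second fundamental form of $\Sigma$ is definite at some point of $\Sigma\cap B$. Then $u$ is smooth, from both sides, up to a non-empty open subset of $\Sigma\cap B$.
\end{lemma}

\begin{proof}
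Let $d\ge3$, and write $u=\Scal[\varphi]$ with $\Kcal^*[\varphi]=0$. The operator $\Kcal^*$ is a classical pseudodifferential operator of order $-1$ \cite[Chapter 7, \S11]{Taylor}. We recall the computation of its principal symbol; for $d=3$ see \cite{MR}. Let $\kappa_j$ be the principal curvatures at $x$, and let $z\in\R^{d-1}$ be coordinates along the principal directions. With $\omega_d=|S^{d-1}|$, the leading part of the integral kernel is
\[
\frac{\sum_j\kappa_jz_j^2}{2\omega_d|z|^d}=-\frac12\sum_j\kappa_jz_j\,\p_{z_j}\frac{|z|^{2-d}}{(d-2)\omega_d}.
\]
The Fourier transform on $\R^{d-1}$ of the last fraction is $1/(2|\xi|)$. So the principal symbol is
\[
\frac{1}{4|\xi|^3}\sum_{j=1}^{d-1}\kappa_j\,(|\xi|^2-\xi_j^2).
\]
Since $d-1\ge2$, it does not vanish at a point where the $\kappa_j$ are all positive or all negative. Near such a point $\varphi$ is smooth by elliptic regularity. Then $u|_\Sigma$ is smooth there, and so is $u$ up to $\Sigma$ from both sides.

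Let $d=2$. We use the Hopf differential $q=(\p_1u-i\p_2u)^2\in L^1(\mathbb C)$, as in Schiffer's variational method \cite{Schiffer}. Identifying $X$ with $X_1+iX_2$, we have
\[
A_X'\nabla u\cdot\nabla u=-2\operatorname{Re}(q\,\p_{\bar z}X).
\]
Applying \eqref{stat} to $X$ and $iX$ gives $\p_{\bar z}(\sigma q)=0$ in $B$ in the sense of distributions. Thus $\sigma q$ is holomorphic in $B$, and by Lemma \ref{lem:uc} it is not identically zero. Take a point of $\Sigma\cap B$ where it does not vanish. On either side of $\Sigma$ near this point, the holomorphic function $\p_1u-i\p_2u$ is a square root of $\sigma q$ or of $-\sigma q$. It therefore extends holomorphically across $\Sigma$.
\end{proof}

We shall apply the following theorem of Morrey. See also \cite{KNS}.

\begin{theorem}[\cite{Morrey}]\label{thm:Morrey}
Let $U=(U_1,\dots,U_N)$ be smooth in the half ball $\{|y|\le r,\ y_d\ge0\}$. Suppose that $U$ satisfies $N$ second order equations there and $N$ boundary conditions of order at most one on $y_d=0$, all given by real analytic functions of $y$, $U$ and the derivatives of $U$. Linearize at $U$, keep the terms of highest order in each equation and each boundary condition, and freeze the coefficients at $y=0$. Assume that the resulting system is properly elliptic, and that the resulting homogeneous problem in $y_d>0$ has no nonzero bounded solution of the form $e^{i\xi\cdot y'}\phi(y_d)$ with $\xi\in\R^{d-1}\setminus\{0\}$. Then $U$ is real analytic up to $y_d=0$ near the origin.
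\end{theorem}

\begin{proposition}\label{prop:free}
Let $u$ be a $0$-solution which is smooth up to $\Sigma$ from both sides near $x_0\in\Sigma$. If $Q_0(u,u)=0$ on $\Sigma$ near $x_0$ and $\beta_u(x_0)\ne0$, then $\Sigma$ is real analytic near $x_0$.
\end{proposition}

\begin{proof}
After a rigid motion, $x_0=0$ and $\Omega$ is given near $0$ by $x_d<\eta(x')$, where $\eta(0)=0$ and $\nabla\eta(0)=0$. Let $H$ be harmonic in an upper half ball and smooth up to $y_d=0$, with $H(y',0)=\eta(y')$. Subtracting a multiple of $y_d$, we arrange that $\nabla H(0)=0$. The maps
\[
\Psi_\pm(y)=(y',H(y)\pm y_d)
\]
are diffeomorphisms of a small closed half ball onto one-sided neighborhoods of $0$, outside and inside $\Omega$ respectively. Put $U_\pm=u\circ\Psi_\pm$. In the variables $y$, the gradient $\nabla_x$ becomes $L^\pm=(L_1^\pm,\dots,L_d^\pm)$, where
\[
L_d^\pm=\frac{1}{\p_dH\pm1}\,\p_d,\qquad L_j^\pm=\p_j-(\p_jH)L_d^\pm\quad(j<d).
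\]
Since $c(0)=1$, the triple $(H,U_+,U_-)$ solves
\[
\Delta H=0,\qquad\sum_{j=1}^d(L_j^\pm)^2U_\pm=0,
\]
and on $y_d=0$ it satisfies
\[
U_+=U_-,\qquad n\cdot(L^+U_++L^-U_-)=0,\qquad|L^-U_-|^2=2(n\cdot L^-U_-)^2,
\]
with $n=(-\nabla'H,1)/\sqrt{1+|\nabla'H|^2}$. The last condition is $Q_0(u,u)=0$. All these equations are analytic in the unknowns and their derivatives.

We have $\nabla u|_\pm(0)=(\alpha,\mp\beta)$ with $\alpha\in\R^{d-1}$ and $\beta\ne0$. Let $(\dot H,\dot U_+,\dot U_-)$ be the unknowns of the linearized problem, and put $v_\pm=\dot U_\pm\pm\beta\dot H$. To highest order, and with coefficients frozen at $0$, the variation of $L^\pm U_\pm$ is $(\nabla'v_\pm,\pm\p_dv_\pm)$ and that of $n$ is $(-\nabla'\dot H,0)$. The frozen system is
\[
\Delta\dot H=\Delta v_+=\Delta v_-=0,
\]
which is properly elliptic. The frozen boundary conditions are
\begin{gather*}
v_+-v_-=2\beta\dot H,\qquad \p_dv_+-\p_dv_-=2\alpha\cdot\nabla'\dot H,\\
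\alpha\cdot\nabla'v_-+\beta\,\p_dv_-+2\beta\,\alpha\cdot\nabla'\dot H=0 .
\end{gather*}
A bounded solution with tangential frequency $\xi\ne0$ has the form
\[
(\dot H,v_+,v_-)=(\theta,\theta_+,\theta_-)\,e^{i\xi\cdot y'-|\xi|y_d}.
\]
The first two conditions give $(\beta|\xi|+i\alpha\cdot\xi)\theta=0$. Since $\alpha$ is real and $\beta\ne0$ is real, we get $\theta=0$ and $\theta_+=\theta_-$. The third condition becomes $(i\alpha\cdot\xi-\beta|\xi|)\theta_-=0$, so $\theta_\pm=0$. By Theorem \ref{thm:Morrey}, $\eta=H(\cdot,0)$ is analytic near $0$.
\end{proof}

The last lemma is a version of the familiar fact that a typical smooth function is nowhere analytic.

\begin{lemma}\label{lem:nowhere}
The set of $V\in\Ocal$ such that $\Sigma_V$ is real analytic near some point of $\Sigma_V\cap B$ is thin.
\end{lemma}

\begin{proof}
Consider a closed box $R=R'\times[s_1,s_2]\subset B$ with rational vertices, after any permutation of the coordinates. Let $\Ocal_R$ be the set of $V\in\Ocal$ such that $\Sigma_V\cap R$ is the graph of a smooth function $\eta_V:R'\to(s_1,s_2)$. This set is open, and $\eta_V\in C^\infty(R')$ depends continuously on $V$. For a positive integer $m$, the set
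\[
Z_{R,m}=\{V\in\Ocal_R\mid|\p^\gamma\eta_V|\le m^{|\gamma|+1}\gamma!\text{ on }R'\text{ for all }\gamma\}
\]
is closed in $\Ocal_R$. These countably many sets cover the set in the lemma.

Fix $V_0\in\Ocal_R$. Choose a smooth function $\chi$, compactly supported in the interior of $R$, which does not vanish identically on $\Sigma_{V_0}$. Put $X=(\chi\circ\Phi_{V_0})e_d$. For $V$ in a small neighborhood $\Ncal\subset\Ocal_R$ of $V_0$, the function $\chi_V=\chi\circ\Phi_{V_0}\circ\Phi_V^{-1}$ is compactly supported in the interior of $R$ and does not vanish identically on $\Sigma_V$. If $V,V+tX\in\Ncal$ and $t\ne0$, then
\[
\eta_{V+tX}(x')-\eta_V(x')=t\chi_V(x',\eta_V(x'))
\]
is a nonzero function with compact support in the interior of $R'$. It is not analytic. So $Z_{R,m}\cap\Ncal$ meets every line parallel to $X$ at most once.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:kernel}]
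Let $V\in\Ocal_+$ lie outside the thin sets of Lemmas \ref{lem:stat} and \ref{lem:nowhere}, and suppose that $u\in\ker T_{\Omega_V}$ is nonzero. Then $u$ is stationary. By Lemma \ref{lem:reg}, it is smooth up to a non-empty open set $\Sigma'\subset\Sigma_V\cap B$ from both sides. By \eqref{stat} and Lemma \ref{lem:boundary}, $|\alpha_u|^2=\beta_u^2$ on $\Sigma'$. Lemma \ref{lem:uc} then shows that $\beta_u(x_0)\ne0$ for some $x_0\in\Sigma'$. By Proposition \ref{prop:free}, $\Sigma_V$ is analytic near $x_0$, contrary to the choice of $V$.
\end{proof}

\section{Proof of Theorem \ref{thm:nonzero}}\label{sec:three}

A function on an open subset of $\Ocal$, with values in a Banach space, will be called \emph{analytic} if it is locally the restriction of a real analytic function on an open subset of the completion of $\Xcal$ in the $C^1$ norm. Its derivative at a given point in the direction $X$ is then bounded by $C\|X\|_{C^1}$.

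\begin{lemma}\label{lem:zero}
If a real valued analytic function $F$ does not vanish identically on any non-empty open set, then its zero set is thin.
\end{lemma}

\begin{proof}
Let $X_1,X_2,\dots$ be dense in $\Xcal$. At a zero $V$ of $F$, some homogeneous term of the Taylor series is nonzero, and so it is nonzero at some $X_i$. Thus $V$ lies in one of the sets $\{\p_{X_i}^{l}F=0,\ \p_{X_i}^{l+1}F\ne0\}$, $l\ge0$. Each of them is locally closed and meets every line parallel to $X_i$ in a discrete set.
\end{proof}

Let $\Ucal\subset\Ocal$ be open, and let $\lambda:\Ucal\to(-1/2,1/2)\setminus\{0\}$ be analytic. By a \emph{family with parameter $\lambda$} we mean functions
\[
w_V=h+\tilde w_V,\qquad V\in\Ucal,
\]
where $h$ is a fixed harmonic function on $\R^d$ (possibly $0$), $\tilde w_V\circ\Phi_V$ is an analytic $E$-valued function of $V$, and $w_V$ is a non-constant $\lambda(V)$-solution for $\Omega_V$. We take the representative of $\tilde w_V\circ\Phi_V$ which vanishes at infinity if $d\ge3$, and the one with mean zero on $B$ if $d=2$.

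Let $\Lambda_-f$ be the normal derivative of the interior harmonic extension of $f$. Let $\Lambda_+f$ be minus the normal derivative of the exterior one, which is taken to vanish at infinity if $d\ge3$ and to be bounded if $d=2$. Both are classical pseudodifferential operators with principal symbol $|\xi|$ \cite[Chapter 7, \S11]{Taylor}. By \eqref{trans}, the trace $g$ of $\tilde w$ satisfies
\begin{equation}\label{DN}
(c\Lambda_--\Lambda_+)g=-(1+c)\p_nh .
\end{equation}
This equation is elliptic because $c\ne1$. Hence the members of a family, and all eigenfunctions for $\lambda$, are smooth up to the boundary from both sides.

The next lemma contains Grieser's formula \cite{Grieser} as the case $h=0$, $w_0=u$. Dots denote derivatives at $t=0$ along $V=tX$.

\begin{lemma}\label{lem:first}
Let $w$ be a family with parameter $\lambda$ near $V=0$, and let $u$ be an eigenfunction of $T_\Omega$ for $\lambda(0)$. For every $X\in\Xcal$,
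\begin{equation}\label{first}
\dot\lambda\,(\tilde w_0,u)=-\int_\Sigma(X\cdot n)\,Q_{\lambda(0)}(u,w_0)\,dS .
\end{equation}
\end{lemma}

\begin{proof}
Put $\lambda_t=\lambda(tX)$ and $W_t=w_{tX}\circ\Phi_{tX}-h$. Then $W_t$ is differentiable in $E$, and $W_0=\tilde w_0$. For $v\in C_c^\infty$ we have $\int\nabla h\cdot\nabla v=0$, so the pull-back of \eqref{weak} reads
\[
\int(\sigma-2\lambda_t)\big(A_{tX}\nabla W_t+(A_{tX}-I)\nabla h\big)\cdot\nabla v=2\int_\Omega\nabla h\cdot\nabla v .
\]
By density this holds for all $v\in E$. Take $v=u$ and differentiate. The term containing $\dot W$ vanishes since $u$ is an eigenfunction, and we obtain
\[
2\dot\lambda\,(\tilde w_0,u)=\int(\sigma-2\lambda_0)A_X'\nabla w_0\cdot\nabla u .
\]
Now apply Lemma \ref{lem:boundary}.
\end{proof}

We next compute how the boundary gradient responds to a normal deformation. Fix a compact set in $\Sigma\cap B$. For a smooth function $a$ supported in it, extend $an$ constantly along the normals and multiply by a fixed cut-off function. This gives $X\in\Xcal$ with $X=an$ on $\Sigma$ and $\|X\|_{C^1}\le C\|a\|_{C^1}$.

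\begin{lemma}\label{lem:symbol}
Let $w$ be a family with parameter $\lambda$ near $V=0$, and put $\mu=1/(2\lambda(0))$, $\alpha=\alpha_{w_0}$, $\beta=\beta_{w_0}$. Let $\tau$ be a smooth tangent field on $\Sigma$. The derivatives $\dot\alpha$, $\dot\beta$ of $\alpha_{w_{tX}}\circ\Phi_{tX}$, $\beta_{w_{tX}}\circ\Phi_{tX}$ exist and satisfy
\[
\dot\beta=Pa+\rho,\qquad\tau\cdot\dot\alpha=P_\tau a+\rho_\tau,\qquad\|\rho\|_{C^1}+\|\rho_\tau\|_{C^1}\le C\|a\|_{C^1}.
\]
Here $P$ and $P_\tau$ are classical pseudodifferential operators of order one, whose principal symbols are, respectively,
\begin{equation}\label{symbols}
\mu\beta|\xi|+i(\mu-1)\,\alpha\cdot\xi,\qquad\Big(-\mu\,\frac{\alpha\cdot\xi}{|\xi|}+i(\mu+1)\beta\Big)\,\tau\cdot\xi .
\end{equation}
\end{lemma}

\begin{proof}
Let $g_t$ be the trace of $\tilde w_{tX}\circ\Phi_{tX}$ on $\Sigma$. It is differentiable in $H^{1/2}$, and
\[
\|\dot g\|_{H^{1/2}}+|\dot c|\le C\|a\|_{C^1}.
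\]
It solves the pull-back of \eqref{DN}, an elliptic equation whose operator and right side depend smoothly on $t$ in all Sobolev spaces. Elliptic estimates show that $g_t$, and then $(g_t-g_0)/t$, are bounded in every $H^s$ for small $t$. By interpolation, $g_t$ is differentiable at $t=0$ in every $H^s$. On each side of $\Sigma$, the function $\tilde w_{tX}\circ\Phi_{tX}$ solves a Dirichlet problem with data $g_t$ and with coefficients smooth in $t$. So it is differentiable at $t=0$, together with all its spatial derivatives, up to $\Sigma$.

The function $w'=\p_t(\tilde w_{tX}\circ\Phi_{tX})|_{t=0}-X\cdot\nabla\tilde w_0$ is harmonic off $\Sigma$. Its traces are $f_\pm=\dot g-a\,\p_n\tilde w_0|_\pm$. Hence
\begin{equation}\label{fpm}
f_+=f_-+(1+c)\beta a,\qquad\|f_-\|_{H^{1/2}}\le C\|a\|_{C^1}.
\end{equation}
Write $\equiv$ for equality up to the product of $a$ and a fixed smooth function. Since $\dot n=-\nabla_\Sigma a$, the derivative of $(\p_nw_{tX}|_\pm)\circ\Phi_{tX}$ is $\equiv\mp\Lambda_\pm f_\pm-\alpha\cdot\nabla_\Sigma a$. In particular, using $\alpha=\nabla w|_--\beta n$ for the second formula,
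\begin{equation}\label{dots}
\dot\beta\equiv\Lambda_-f_--\alpha\cdot\nabla_\Sigma a,\qquad\tau\cdot\dot\alpha\equiv\tau\cdot\nabla_\Sigma f_-+\beta\,\tau\cdot\nabla_\Sigma a .
\end{equation}
Differentiating the flux condition in \eqref{trans} and using \eqref{fpm}, we get
\[
(c\Lambda_--\Lambda_+)f_-\equiv(1+c)\big(\Lambda_+(\beta a)+\alpha\cdot\nabla_\Sigma a\big)-\dot c\,\beta .
\]
Apply a parametrix of $c\Lambda_--\Lambda_+$, and note that $(c+1)/(c-1)=\mu$. This gives $f_-=P_0a+\rho_0$, where $P_0$ has order zero and principal symbol $\mu(\beta+i\alpha\cdot\xi/|\xi|)$. The remainder $\rho_0$ is the sum of a smoothing operator applied to $f_-$ and a fixed smooth function multiplied by $\dot c$. So each of its Sobolev norms is at most $C\|a\|_{C^1}$. Substitution in \eqref{dots} proves the lemma.
\end{proof}

We use this lemma in the following way. Suppose that a polynomial in the quantities $\alpha_u\cdot\alpha_w$ and $\beta_w$ of several families, with analytic coefficients, vanishes on $\Sigma_V\cap B$ for all $V$ in an open set. Differentiating at any such $V$, which we take to be $0$, gives
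\[
\tilde Pa+\tilde\rho=0\quad\text{on }\Sigma\cap B,\qquad\|\tilde\rho\|_{C^1}\le C\|a\|_{C^1}.
\]
Here $\tilde P$ has order one, and its principal symbol $\tilde p$ is found from \eqref{symbols} by the product rule. The derivatives of the coefficients contribute only to $\tilde\rho$. Insert the real and imaginary parts of $a=\chi e^{iN\psi}$, where $\chi$ is supported in $\Sigma\cap B$ and $\psi$ is real with $\nabla_\Sigma\psi\ne0$ on the support of $\chi$. As $N\to\infty$ we have $\|a\|_{C^1}=O(N)$, while
\[
\nabla_\Sigma(\tilde Pa)=iN^2\,\tilde p(x,\nabla_\Sigma\psi)\,a\,\nabla_\Sigma\psi+O(N).
\]
Therefore $\tilde p$ vanishes over $\Sigma\cap B$.

\begin{proposition}\label{prop:indep}
Let $\lambda_1,\dots,\lambda_m:\Ucal\to(-1/2,1/2)\setminus\{0\}$ be analytic and pairwise distinct at every point. If $d=2$, assume also that no sum $\lambda_i+\lambda_j$ has a zero. Let $u_j,w_j$ be families with parameter $\lambda_j$, and let $\gamma_j$ be analytic functions on $\Ucal$. If
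\[
\sum_{j=1}^m\gamma_j\,Q_{\lambda_j}(u_j,w_j)=0\quad\text{on }\Sigma_V\cap B\text{ for all }V\in\Ucal,
\]
then all $\gamma_j$ vanish identically.
\end{proposition}

\begin{proof}
Suppose, for instance, that $\gamma_1\not\equiv0$. Put $\mu_j=1/(2\lambda_j)$ and $\nu_j=-\mu_j/(d-1)$. Shrinking $\Ucal$, we may assume that $\gamma_1$ has no zero, and that each $\mu_1-\nu_j$ either vanishes identically or has no zero.

Call a collection $(r_j,s_j)_{j=1}^m$ of analytic functions a \emph{relation} if
\[
\sum_j\big(r_j\,\alpha_{u_j}\cdot\alpha_{w_j}+s_j\,\beta_{u_j}\beta_{w_j}\big)=0\quad\text{on }\Sigma_V\cap B\text{ for all }V\in\Ucal .
\]
By hypothesis $(\gamma_j,-c(\lambda_j)\gamma_j)$ is a relation. Differentiate an arbitrary relation as explained above, and take the real and imaginary parts of the principal symbol. For every $V\in\Ucal$ and every unit tangent vector $\xi$ at a point of $\Sigma_V\cap B$, we obtain
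\begin{gather}
\sum_j\mu_j\big(-r_j(\alpha_{u_j}\cdot\xi)(\alpha_{w_j}\cdot\xi)+s_j\beta_{u_j}\beta_{w_j}\big)=0,\label{even}\\
\sum_j\big((\mu_j+1)r_j+(\mu_j-1)s_j\big)\,(\beta_{u_j}\alpha_{w_j}+\beta_{w_j}\alpha_{u_j})\cdot\xi=0.\label{odd}
\end{gather}
Averaging \eqref{even} over $\xi$ shows that $(\nu_jr_j,\mu_js_j)$ is again a relation. By iteration and linearity, so is $(q(\nu_j)r_j,\,q(\mu_j)s_j)$, for any polynomial $q$ in one variable whose coefficients are analytic functions on $\Ucal$.

Let $q$ be the monic polynomial whose roots are $\mu_2,\dots,\mu_m$ and those $\nu_j$ which differ from $\mu_1$. Starting from the given relation, we arrive at
\begin{equation}\label{two}
r\,\alpha_{u_i}\cdot\alpha_{w_i}+s\,\beta_{u_1}\beta_{w_1}=0,
\end{equation}
where $s=-c(\lambda_1)\gamma_1q(\mu_1)$ has no zero. The first term is present only if $\nu_i\equiv\mu_1$, which can happen for at most one $i$, and only if $d\ge3$. In that case apply \eqref{even} to the relation \eqref{two}, choosing $\xi$ orthogonal to $\alpha_{u_i}$. In either case we conclude that
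\[
\beta_{u_1}\beta_{w_1}=0\quad\text{on }\Sigma_V\cap B\text{ for all }V\in\Ucal .
\]
This is itself a relation. Since $\mu_1\ne1$, \eqref{odd} gives $\beta_{u_1}\alpha_{w_1}+\beta_{w_1}\alpha_{u_1}=0$.

If $\beta_{u_1}\ne0$ at some point of some $\Sigma_V\cap B$, then $\beta_{w_1}$ and $\alpha_{w_1}$ vanish near that point, contrary to Lemma \ref{lem:uc}. Thus $\beta_{u_1}=0$ on $\Sigma_V\cap B$ for all $V\in\Ucal$. Differentiating this identity shows that the first symbol in \eqref{symbols} vanishes for $u_1$, so $\alpha_{u_1}=0$ as well. This again contradicts Lemma \ref{lem:uc}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:nonzero}]
For $0<\delta<1/4$ let $I_\delta=\{\lambda\mid\delta\le|\lambda|\le1/2-\delta\}$. It suffices to treat the eigenvalues in a fixed $I_\delta$, for $V$ in a neighborhood $\Ncal$ of a fixed $V_0\in\Ocal$. Enlarge the two intervals of $I_\delta$ slightly, so that their endpoints are not in the spectrum of $T_{V_0}$. If $\Ncal$ is small, the Riesz projections of $T_V$ for the enlarged intervals are analytic in $\Ncal$ \cite{Kato}, and their ranges have analytic $\fa_V$-orthonormal bases. Let $M(V)$ be the matrix of $T_V$ in these bases, and let $N$ be its size. Let $\ell(V)\in\R^N$ be the vector of the values, on the basis elements, of the functional
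\begin{equation}\label{functional}
v\mapsto\int_\Omega A_V\nabla(h\circ\Phi_V)\cdot\nabla v=\int_{\Omega_V}\nabla h\cdot\nabla(v\circ\Phi_V^{-1}).
\end{equation}
This functional is analytic in $V$. By Green's formula, its value at $v=\Scal[\varphi]\circ\Phi_V$ is minus the inner product of $\p_nh$ and $\varphi$ in $H_0^{-1/2}(\Sigma_V)$.

Consider the following functions on $\Ncal$:
\begin{itemize}
\item the discriminant $F_0$ of the characteristic polynomial of $M$;
\item for each nonzero $p\in\mathbb Z[t_1,\dots,t_r]$, the product $F_p$ of the values of $p$ over all $r$-tuples of eigenvalues of $M$ in $J$ with distinct indices;
\item the determinant $F_h=\det(\ell,M\ell,\dots,M^{N-1}\ell)$.
\end{itemize}
They are polynomials in the entries of $M$ and $\ell$, and hence analytic. The exceptional $V$ lie in the union of their zero sets. By Lemma \ref{lem:zero}, it remains to show that none of them vanishes identically on a non-empty open set $\Ucal\subset\Ncal$.

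Shrink $\Ucal$ to a neighborhood of a point where the number of distinct eigenvalues of $M$ is maximal in $\Ucal$. The distinct eigenvalues then have constant multiplicities. Each is analytic, being the trace of $T_V$ on the range of its Riesz projection divided by the rank, and each eigenspace has an analytic orthonormal basis. The basis elements define families with $h=0$.

Suppose that an eigenvalue $\lambda$ is multiple, and let $u,w$ be two members of its basis. Since $(w,u)=0$, formula \eqref{first} gives $Q_\lambda(u,w)=0$ on $\Sigma_V\cap B$ for all $V\in\Ucal$. This contradicts Proposition \ref{prop:indep} with $m=1$. So all eigenvalues are simple, and $F_0$ has no zero in $\Ucal$.

Suppose that $F_p=0$ in $\Ucal$. Let $\lambda_1,\dots,\lambda_m$ be the eigenvalues of $M$ in $J$, with normalized eigenfunctions $u_1,\dots,u_m$. Some nonzero polynomial $q$ satisfies $q(\lambda_1,\dots,\lambda_m)=0$ in $\Ucal$; take one of least degree. Differentiating and using \eqref{first}, we get
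\[
\sum_j(\p_jq)(\lambda_1,\dots,\lambda_m)\,Q_{\lambda_j}(u_j,u_j)=0\quad\text{on }\Sigma_V\cap B\text{ for all }V\in\Ucal .
\]
By Proposition \ref{prop:indep}, each $(\p_jq)(\lambda_1,\dots,\lambda_m)$ vanishes in $\Ucal$. By minimality each $\p_jq$ is the zero polynomial. So $q$ is a nonzero constant, which is absurd.

Finally, suppose that $F_h=0$ in $\Ucal$. The eigenvalues being simple, $F_h$ is, up to sign, a Vandermonde determinant times the product of the components of $\ell$ in an eigenbasis. After shrinking $\Ucal$, there is therefore one eigenvalue $\lambda$ whose eigenfunction $u$ satisfies $\int_{\Omega_V}\nabla h\cdot\nabla u=0$ for all $V\in\Ucal$. Then there is a unique $\tilde w_V\in E$, orthogonal to $u$, such that
\[
((T_{\Omega_V}-\lambda)\tilde w_V,v)=\int_{\Omega_V}\nabla h\cdot\nabla v\quad\text{for all }v\in E .
\]
The function $\tilde w_V\circ\Phi_V$ is analytic in $V$, since the reduced resolvent of $T_V$ at $\lambda(V)$ and the functional \eqref{functional} are analytic. The sum $w_V=h+\tilde w_V$ is a $\lambda$-solution, and it is non-constant because $\nabla h\notin L^2(\R^d)$. So $w$ is a family with parameter $\lambda$. By \eqref{first}, $Q_\lambda(u,w)=0$ on $\Sigma_V\cap B$ for all $V\in\Ucal$, which contradicts Proposition \ref{prop:indep}.
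\end{proof}

\section{Proof of Theorems \ref{thm:main} and \ref{thm:cyclic}}\label{sec:four}

Fix a non-constant harmonic function $h$ on $\R^d$. Let $\mathcal G$ be the set of $G\in\Mcal^k$ for which (i)--(iii) of Theorem \ref{thm:main} hold and $\p_nh$ is not orthogonal to any eigenfunction with eigenvalue in $(-1/2,1/2)$.

\begin{lemma}\label{lem:Gdelta}
The set $\mathcal G$ is a $G_\delta$ subset of $\Mcal^k$.
\end{lemma}

\begin{proof}
Let $G_j\to G$ in $\Mcal^k$. The map $(G_j-G)\circ G^{-1}$ tends to zero in the Lipschitz norm on $G(\p D)$. Extending it to $\R^d$ by McShane's theorem, we get fields $V_j\to0$ in $W^{1,\infty}(\R^d)$ with $D_{G_j}=\Phi_{V_j}(D_G)$ for large $j$. We use the notation of section \ref{sec:two} with $\Omega=D_G$. Then $T_{V_j}\to T$ and $\fa_{V_j}\to\fa_0$ in norm. Also $T_{D_{G_j}}\to T$ strongly, since the corresponding functions $\sigma$ converge almost everywhere.

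Cover $E\setminus\{0\}$ by countably many closed balls not containing $0$. For each such ball $\Bcal$, the set of $G$ with $\ker T_{D_G}\cap\Bcal\ne\emptyset$ is closed, by strong convergence, self-adjointness and the weak compactness of $\Bcal$. Hence (i) fails on an $F_\sigma$ set.

Near $I_\delta$ the spectrum of $T$ consists of finitely many eigenvalues of finite multiplicity. By norm convergence, any sequence of $\fa_{V_j}$-orthonormal $r$-tuples of eigenfunctions of $T_{V_j}$, with eigenvalues in $I_\delta$, has a subsequence converging in $E$ to an orthonormal $r$-tuple of eigenfunctions of $T$. The eigenvalues converge too. So each of the following conditions defines a closed set of $G$:
\begin{itemize}
\item there is a multiple eigenvalue in $I_\delta$;
\item there are $r$ orthonormal eigenfunctions whose eigenvalues lie in $I_\delta\cap J$ and form a zero of a given nonzero $p\in\mathbb Z[t_1,\dots,t_r]$;
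\item there is an eigenfunction $u$, with eigenvalue in $I_\delta$, such that $\int_{D_G}\nabla h\cdot\nabla u=0$.
\end{itemize}
The complement of $\mathcal G$ is the union of these sets, over all $p$ and $\delta=1/5,1/6,\dots$, and of the set where (i) fails.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Lemma \ref{lem:Gdelta}, we need only show that $\mathcal G$ is dense. Smooth embeddings are dense in $\Mcal^k$, so let $G$ be smooth. Take $\Omega=D_G$ and a ball $B\supset\overline\Omega$, so that $\Ocal_+=\Ocal$. By Theorems \ref{thm:kernel} and \ref{thm:nonzero}, $\Phi_V\circ G\in\mathcal G$ for all $V\in\Ocal$ outside a meagre set. By Baire's theorem, such $V$ can be found arbitrarily close to $0$ in $\Xcal$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:cyclic}]
Let $G\in\mathcal G$. Since $\p D_G$ is connected, $\pm1/2$ are not eigenvalues of $\Kcal^*$ on $H_0^{-1/2}(\p D_G)$. So this space has an orthonormal basis of eigenfunctions with distinct eigenvalues, and none of them is orthogonal to $\p_nh$. The closed span of the vectors $(\Kcal^*)^j[\p_nh]$ is invariant under the spectral projections of $\Kcal^*$. It therefore contains every element of the basis.
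\end{proof}

\section*{Discussion}

For planar Jordan curves, the dense $G_\delta$ set of Theorem \ref{thm:main} cannot be replaced by a dense open set. Let $\Sigma$ be an analytic Jordan curve, $f$ its exterior conformal map, and $F_j$ its Faber polynomials. Then $F_j/f^j\to1$ uniformly on a neighborhood of the closed exterior of $\Sigma$, so the lemniscates $\{|F_j|=1\}$ converge smoothly to $\Sigma$. On each of them the kernel has infinite dimension \cite{EKS}. Thus the curves with non-injective NP operator are also dense.

Two questions about injectivity in dimension $d\ge3$ are not settled here. Lemma \ref{lem:nowhere} has no counterpart for analytic deformations, so we do not obtain genericity within a class of real analytic hypersurfaces. Also, Theorem \ref{thm:kernel} does not cover deformations confined to a region where the second fundamental form is nowhere definite. Both restrictions come from the unknown regularity of stationary elements of the kernel at points where $\Kcal^*$ is not elliptic. If such an element were smooth up to all of $\Sigma$ and $\overline\Omega\subset B$, Hopf's lemma would show that it is zero, as in \cite{AKMP}. In the plane this difficulty does not arise: for $\overline\Omega\subset B$, the function $\sigma q$ in Lemma \ref{lem:reg} is entire and integrable, and hence zero.

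\end{document}
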